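# Single-Pass Estimation of the Frequency Moments of Conjunctive Queries

Claude

*Autonomous unpublished manuscript*

## Abstract

Estimating the number of distinct answers to a query is a basic task in data management. For a single relation observed as a stream, this number and the other small frequency moments are well understood. Much less is known when the query joins several relations and projects attributes away. The answers are then never observed, and one answer may be derived in many ways. Optimal bounds are known for two relations when one of them is available in full, but a single-pass algorithm must compress all the relations as they arrive.

We determine the space needed for this problem, up to polylogarithmic factors, for every self-join-free conjunctive query and every moment $F_p$ with $0\le p\le 2$. If relation $j$ has at most $K_j$ join keys and at most $D_j$ output values per key, then a $(1\pm\varepsilon)$-approximation in one pass takes $\widetilde\Theta(\max_j K_j\min\{D_j,\varepsilon^{-2}\})$ bits. In particular, the number of nonzero entries of a product of two $n\times n$ matrices takes $\widetilde\Theta(n\min\{n,\varepsilon^{-2}\})$ bits. Our algorithm, PRISM, supports deletions and sketches each relation separately. It rests on a new moment estimator that is a fixed signed sum over the entries of a linear sketch. Estimators of this form compose across relations with no loss in the exponent of $\varepsilon$.

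## 1 Introduction

Joins and projections are the main operations of relational queries, and statistics of their results guide query optimization and data monitoring. A standard example is the *join-distinct* aggregate [11]: given $A(x,y)$ and $B(y,z)$, count the pairs $(x,z)$ connected through at least one $y$. In matrix terms, this is the number of nonzero entries of $AB$, which is used to plan sparse matrix computations [4, 7]. More generally, each answer has a multiplicity, and the *frequency moments* of these multiplicities describe the size and skew of the result.

In the *streaming* model, the relations are given by interleaved insertions and deletions, and the algorithm keeps only a small summary. For one relation, each moment $F_p$ with $0\le p\le2$ can be approximated in $\widetilde O(\varepsilon^{-2})$ bits [3, 10, 13, 16], and this is optimal [26]. These sketches do not apply directly to a query result. One update can change many answers, and which ones it changes depends on tuples that have been discarded or have not yet arrived.

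Join-distinct estimation over streams was introduced by Ganguly, Garofalakis, Kumar and Rastogi [11] in 2005. Later work obtained an optimal bound of $\widetilde\Theta(n/\varepsilon^2)$ bits in one-way communication, where one matrix is sketched and the other is known in full [24]. To the best of our knowledge, the single-pass complexity has remained open for two relations, and no general bound was known for longer queries. We therefore ask: how much memory does one pass need to estimate the frequency moments of a given conjunctive query?

*Problem definition.* A conjunctive query is fixed in advance. Its relations, over a domain of size $n$, arrive as one stream of updates in arbitrary order. At the end, the algorithm must report the $p$-th moment of the answer multiplicities within a factor $1\pm\varepsilon$, with probability at least $2/3$. The case $p=0$ asks for the number of distinct answers. Section 2 gives the formal definitions.

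### 1.1 Our contributions

We introduce PRISM (*P*oisson *R*andom *I*nteger *S*ketch for *M*oments) and prove that its space is optimal up to polylogarithmic factors.

- **A one-pass algorithm for every conjunctive query** (Theorem 5.1). PRISM keeps $\widetilde O(\varepsilon^{-2})$ counters per join key of each relation. The same sketch estimates every $F_p$ with $0\le p\le2$, and the sum of any nondecreasing concave function of the absolute multiplicities.
- **A matching lower bound** (Theorem 6.1). It holds for every self-join-free query, cyclic or not, and for every $p\in[0,2]$. For $p\ne1$ it needs no deletions.
- **A product sketch for tensors** (Theorem 4.2). For any fixed number of modes, $\widetilde O(\varepsilon^{-2})$ rows per mode suffice for all the moments above. This was known for $p=2$.
- **Optimal bounds for matrix products** (Corollary 6.2). The entrywise $p$-th moment of $AB$ takes $\widetilde\Theta(n/\varepsilon^2)$ bits in one pass when $\varepsilon\ge n^{-1/2}$. For $p=0$, the best bound we can derive from earlier work is $\widetilde O(n/\varepsilon^5)$. Our bound also holds for a star join of any fixed number of relations.

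## 2 Preliminaries

Let $[n]=\{1,\dots,n\}$ with $n\ge2$, and let $\varepsilon\in(0,1)$. A *conjunctive query* has the form
$$Q(\text{free variables})\leftarrow R_1(\mathbf u_1),\dots,R_m(\mathbf u_m).$$
Each atom lists distinct variables, and each free variable occurs in some atom. The query is *self-join-free* if its relation symbols are distinct. We treat $Q$ as fixed, so hidden constants may depend on it. The notation $\widetilde O,\widetilde\Theta$ hides factors polylogarithmic in $n/\varepsilon$.

A database gives each tuple an integer multiplicity. An update adds $+1$ or $-1$ to one multiplicity, and a stream is *insertion-only* if all its updates add $+1$. Final multiplicities have absolute value at most $n^{c}$, for a fixed $c\ge1$.

For an assignment $a$ to the free variables, let
$$T(a)=\sum_{\alpha}\prod_{j=1}^m R_j(\alpha(\mathbf u_j)),$$
where $\alpha$ ranges over the assignments of all variables to $[n]$ that extend $a$. When multiplicities are nonnegative, $T(a)\ne0$ exactly when $a$ is an answer in the usual sense.

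**Definition 2.1 (Moments).** For $g:\mathbb Z\to[0,\infty)$, let $F_g(T)=\sum_a g(T(a))$. We write $F_p$ when $g(u)=|u|^p$, and $F_0$ when $g(u)=\mathbf 1[u\ne0]$.

The variables of atom $j$ are of three kinds. Its $s_j$ *key* variables also occur in another atom. Its $f_j$ *output* variables are free and occur in no other atom. The remaining ones are *local*. For a key $\kappa\in[n]^{s_j}$ and an output $x\in[n]^{f_j}$, we sum out the local variables:
$$\rho_j(\kappa,x)=\sum_y R_j(\kappa,x,y).$$

**Definition 2.2 (Profile).** A *profile* consists of integers $1\le K_j\le n^{s_j}$ and $1\le D_j\le n^{f_j}$, for $j\in[m]$. A database *obeys* it if, for each $j$:

- at most $K_j$ keys $\kappa$ have $\rho_j(\kappa,\cdot)\ne0$, and
- each such key has at most $D_j$ outputs $x$ with $\rho_j(\kappa,x)\neq0$.

The *budget* of the profile is
$$\mathcal B=\max_{j\in[m]}K_j\min\{D_j,\varepsilon^{-2}\}.$$

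The algorithm knows the profile, and only the final database must obey it. The choice $K_j=n^{s_j}$, $D_j=n^{f_j}$ imposes no restriction.

**Definition 2.3 (Admissible functions).** A function $g:\mathbb Z\to[0,\infty)$ is *admissible* if it is a pointwise limit of finite nonnegative combinations of the functions $u\mapsto1-\cos(\theta u)$, with $\theta\in\mathbb R$.

The functions defining $F_p$, for $0\le p\le2$, are admissible. So is $\varphi(|u|)$ for every nondecreasing concave $\varphi$ with $\varphi(0)=0$ (Lemma A.1).

## 3 Related Work

Sketches for the size of a join, counted with multiplicity, go back to [2, 9]. They do not eliminate duplicate answers. The join-distinct sketches of [11] do so for two relations, but their size depends on how small the output is relative to the input.

For matrix products, Cohen [7] and Amossen, Campagna and Pagh [4] estimate the number of nonzeros with both factors in memory. Pagh and Stöckel [22] sketch one factor and multiply the sketch by the other. In two-party communication, Van Gucht, Williams, Woodruff and Zhang [24] prove that $\widetilde\Theta(n/\varepsilon^2)$ bits are needed and suffice for $p=0$ in one round. Woodruff and Zhang [27] obtain $\widetilde O(n/\varepsilon)$ bits in two rounds for $p\in[0,2]$. In these protocols, each party has its whole matrix available.

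Addanki, McGregor and Musco [1] estimate the number of edges of a graph with $\widetilde O(\varepsilon^{-5})$ non-adaptive bipartite independent set queries. For nonnegative $A,B$, such a query to the support of $AB$ can be answered from $O(n)$ counters. This gives the $\widetilde O(n/\varepsilon^5)$ bound quoted above. The hypergraph algorithm of Dell, Lapinskas and Meeks [8] is adaptive, so its direct simulation takes many passes.

Sketches with a product structure are well understood for $p=2$ [5, 14, 21], and our upper bound for that moment also follows from them. For $p=1$, Braverman and Ostrovsky [6] and Li, Woodruff and Yasuda [18] developed tensor sketches for independence testing. For a fixed number of modes, their size is a larger polynomial in $1/\varepsilon$.

The closest work in technique is by Wang [25] and by Pettie and Wang [23]. They sketch one vector with symmetric Poisson coefficients at many rates, and decompose moments into cosines. We use both ideas. Telescoping an expectation across scales is also the principle of multilevel Monte Carlo [12]. Our contribution is the signed estimator of Section 4 and its composition across modes. Our lower bound embeds the reduction of Jayram, Kumar and Sivakumar [15] once per join key.

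## 4 Product Sketch

We first consider a tensor $T:V_1\times\dots\times V_k\to\mathbb Z$, and return to queries in Section 5. We want to estimate $F_g(T)$ from measurements of the form
$$y(\sigma_1,\dots,\sigma_k)=\sum_{x}T(x)\,\sigma_1(x_1)\cdots\sigma_k(x_k),\tag{1}$$
where $\sigma_i$ ranges over a short list of vectors in $\mathbb Z^{V_i}$.

A natural attempt is to apply a known sketch to each mode in turn. The difficulty is that such sketches are decoded by nonlinear operations, such as medians, logarithms or the choice of a sampling level. After one mode has been sketched, the quantity to be summed over the next mode is no longer a moment. We avoid this with a decoder that is itself a linear combination of values of $g$.

*One mode.* A *Poisson vector of rate $\lambda$* has independent coordinates, each the difference of two independent Poisson variables of mean $\lambda/2$. Write
$$h(y)=1-\cos y,\qquad \psi(u)=\sum_{v}h(u_v).$$
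If $\sigma$ has rate $\lambda$, then $\mathbb E\,h(\langle\sigma,u\rangle)=1-e^{-\lambda\psi(u)}$ (Lemma A.2).

For very small $\lambda$, dividing by $\lambda$ gives an almost unbiased estimate of $\psi(u)$, but its variance is large. Instead, we telescope over the rates $2^{-j}$, using
$$2^{j}\big(1-e^{-\psi/2^{j}}\big)-2^{j-1}\big(1-e^{-\psi/2^{j-1}}\big)=2^{j-1}\big(1-e^{-\psi/2^{j}}\big)^2.\tag{2}$$
The square on the right can be estimated by a product of two independent measurements, whose variance is small enough. That product is again linear in $h$, because
$$h(y)h(y')=h(y)+h(y')-\tfrac12h(y+y')-\tfrac12h(y-y').\tag{3}$$
Algorithm 1 lists the resulting vectors and their weights.

> **Algorithm 1: Rows$(V,L,r)$**
>
> *Output:* a list of $r(4L+1)$ pairs (weight, vector in $\mathbb Z^V$).
>
> Repeat $r$ times, independently:
>
> 1. Draw a Poisson vector $\sigma$ of rate $1$, and append $(1/r,\ \sigma)$.
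> 2. For $j=1,\dots,L$, draw two fresh independent Poisson vectors $\sigma,\sigma'$ of rate $2^{-j}$, and append
> $$\Big(\tfrac{2^{j-1}}r,\ \sigma\Big),\quad\Big(\tfrac{2^{j-1}}r,\ \sigma'\Big),\quad\Big(-\tfrac{2^{j-2}}r,\ \sigma+\sigma'\Big),\quad\Big(-\tfrac{2^{j-2}}r,\ \sigma-\sigma'\Big).$$

*Several modes.* We draw independent lists $\mathcal R_i=\mathrm{Rows}(V_i,L,r)$, one per mode, and define
$$\widehat F_g(T)=\sum_{(c_1,\sigma_1)\in\mathcal R_1}\cdots\sum_{(c_k,\sigma_k)\in\mathcal R_k}c_1\cdots c_k\;g\big(y(\sigma_1,\dots,\sigma_k)\big).\tag{4}$$
The weights are deterministic, and neither the weights nor the vectors depend on $g$.

### 4.1 Analysis

All proofs are in Appendix B. We begin with two properties of a single list. The first says that it is accurate. The second says that its signed terms do not cancel by more than a logarithmic factor.

**Lemma 4.1 (One mode).** *Let $|V|\le N$, $u\in\mathbb R^V$ and $\mathcal R=\mathrm{Rows}(V,L,r)$. Put*
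$$\eta=N2^{-L}+\sqrt{(L+5)/r},\qquad M=2L+1.$$
*Then:*

1. $\mathbb E\,\big|\sum_{(c,\sigma)\in\mathcal R}c\,h(\langle\sigma,u\rangle)-\psi(u)\big|\le\eta\,\psi(u)$;
2. $\mathbb E\sum_{(c,\sigma)\in\mathcal R}|c|\,h(\langle\sigma,u\rangle)\le M\,\psi(u)$.

The second property lets us replace the modes one at a time. Each mode already processed multiplies the error of the next one by at most $M$.

**Theorem 4.2 (Product sketch).** *Let $|V_i|\le N$ for all $i\in[k]$. For every tensor $T$ and every admissible $g$,*
$$\mathbb E\,\big|\widehat F_g(T)-F_g(T)\big|\le k\,\eta\,M^{k-1}F_g(T).$$
*In particular, for fixed $k$, there are $L,r$ for which this is at most $\varepsilon F_g(T)$ and each list has $O(\varepsilon^{-2}\log^{2k}(N/\varepsilon))$ rows.*

The number of modes affects only the logarithmic factor in the length of each list. This is what the streaming algorithm needs, since it stores counters for each list separately and never stores all the measurements (1).

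## 5 One-Pass Algorithm

Call atom $j$ *sketched* if $D_j>\varepsilon^{-2}$, and *stored* otherwise. Renumber the atoms so that the sketched ones are $1,\dots,k$, and let $V_i=[n]^{f_i}$ for $i\le k$.

Let $z$ range over assignments to the free variables other than the output variables of sketched atoms. Let $w$ range over assignments to the key variables that are not free. The pair $(z,w)$ determines the key $\kappa_j$ of every atom and the output $x_j$ of every stored atom. Since local and output variables belong to one atom only,
$$T_z(x_1,\dots,x_k):=T(z,x_1,\dots,x_k)=\sum_w\prod_{i\le k}\rho_i(\kappa_i,x_i)\prod_{j>k}\rho_j(\kappa_j,x_j).$$

For a sketched atom $i$ and a vector $\sigma$ of $\mathcal R_i$, define the counter
$$C_i(\kappa,\sigma)=\sum_{x\in V_i}\sigma(x)\,\rho_i(\kappa,x).$$
By distributivity, the measurements (1) of $T_z$ are
$$y_z(\sigma_1,\dots,\sigma_k)=\sum_w\prod_{i\le k}C_i(\kappa_i,\sigma_i)\prod_{j>k}\rho_j(\kappa_j,x_j).\tag{5}$$
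Each counter depends linearly on a single relation. Thus the join can be postponed to the end of the stream and carried out on the counters.

> **Algorithm 2: PRISM**
>
> 1. For each sketched atom $i$, draw $\mathcal R_i=\mathrm{Rows}(V_i,L,r)$, with the parameters of Theorem 4.2 for accuracy $\varepsilon/20$.
> 2. On an update of value $\pm1$, do the following for every atom $j$ that uses the updated relation. Let $\kappa$ and $x$ be the key and output of the tuple in that atom.
>    - If $j$ is stored, add $\pm1$ to $\rho_j(\kappa,x)$.
>    - If $j$ is sketched, add $\pm\sigma(x)$ to $C_j(\kappa,\sigma)$ for every vector $\sigma$ of $\mathcal R_j$.
> 3. Given $g$, return $\sum_z\widehat F_g(T_z)$, computed from (4) and (5). If $k=0$, return $F_g(T)$ directly.

Two standard devices keep the memory small. The vectors $C_i(\cdot,\sigma)$ and $\rho_j$ are sparse at the end of the stream, so we maintain them through exact sparse-recovery sketches. The Poisson vectors are generated from a short seed.

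**Theorem 5.1.** *Fix any conjunctive query with $m$ atoms. For every profile and every $\varepsilon\in(0,1)$, PRISM makes one pass over a stream of insertions and deletions and maintains a sketch of $O(\mathcal B\log^{2m+2}n)$ bits. For each admissible $g$, it returns a value in $(1\pm\varepsilon)F_g(T)$ with probability at least $2/3$.*

*For $F_p$ with fixed $p\in[0,2]$, the whole algorithm, including the final computation, uses $\widetilde O(\mathcal B)$ bits.*

The function $g$ may be chosen after the pass, independently of the random bits. Since the sketch is linear, it also gives a simultaneous protocol. Sites that share the seed sketch their own tuples, and a referee adds the sketches and runs step 3.

## 6 Lower Bound

No algorithm can do substantially better, for any self-join-free query or any profile.

**Theorem 6.1.** *Fix a self-join-free conjunctive query and $p\in[0,2]$. For every profile and every $\varepsilon\in(0,1)$, a one-pass algorithm that returns a value in $(1\pm\varepsilon)F_p(T)$ with probability at least $2/3$ needs $\Omega(\mathcal B)$ bits.*

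*For $p\ne1$, this holds for insertion-only streams with multiplicities at most $2$. For $p=1$, it holds with multiplicities in $\{-1,0,1\}$.*

Both qualifications are needed. With nonnegative multiplicities, $F_1$ can be computed exactly from one counter per key. With self-joins, the query $Q(x,y)\leftarrow E(x,y),E(x,y)$ has two key variables, although its $F_0$ is an ordinary distinct count.

Taking the unrestricted profile in Theorems 5.1 and 6.1 gives the complexity in terms of the domain size.

**Corollary 6.2.** *For every self-join-free conjunctive query and every fixed $p\in[0,2]$, the one-pass space complexity of approximating $F_p$ under insertions and deletions is*
$$\widetilde\Theta\Big(\max_{j\in[m]}\ n^{s_j}\min\{n^{f_j},\varepsilon^{-2}\}\Big).$$

The table gives some instances, for $\varepsilon\ge n^{-1/2}$.

| Query | Space, up to polylogarithmic factors |
|---|---|
| $Q(x,z)\leftarrow A(x,y),B(y,z)$ | $n/\varepsilon^2$ |
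| $Q(x_1,\dots,x_m)\leftarrow R_1(x_1,y),\dots,R_m(x_m,y)$, $m\ge2$ | $n/\varepsilon^2$ |
| $Q(x,w)\leftarrow A(x,y),B(y,z),C(z,w)$ | $n^2$ |
| $Q(a,b,c)\leftarrow R(a,x,y),S(b,y,z),U(c,z,x)$ | $n^2/\varepsilon^2$ |

## 7 Conclusion

We determined the one-pass space complexity of the moments $F_p$, $0\le p\le2$, for all self-join-free conjunctive queries, up to polylogarithmic factors. The cost is essentially that of one ordinary moment sketch per join key.

Three questions remain. Our estimator does not cover $p>2$, since $|u|^p$ is then not admissible. For queries with self-joins, our upper bound holds but is not always tight. Finally, the exponent of our logarithmic factor grows with the number of atoms, and we do not know whether this is necessary.

## References

1. R. Addanki, A. McGregor, C. Musco. Non-adaptive edge counting and sampling via bipartite independent set queries. ESA 2022.
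2. N. Alon, P. Gibbons, Y. Matias, M. Szegedy. Tracking join and self-join sizes in limited storage. PODS 1999.
3. N. Alon, Y. Matias, M. Szegedy. The space complexity of approximating the frequency moments. JCSS, 1999.
4. R. Amossen, A. Campagna, R. Pagh. Better size estimation for sparse matrix products. RANDOM 2010.
5. V. Braverman, K.-M. Chung, Z. Liu, M. Mitzenmacher, R. Ostrovsky. AMS without 4-wise independence on product domains. STACS 2010.
6. V. Braverman, R. Ostrovsky. Measuring independence of datasets. STOC 2010.
7. E. Cohen. Structure prediction and computation of sparse matrix products. J. Comb. Optim., 1998.
8. H. Dell, J. Lapinskas, K. Meeks. Approximately counting and sampling small witnesses using a colourful decision oracle. SODA 2020.
9. A. Dobra, M. Garofalakis, J. Gehrke, R. Rastogi. Processing complex aggregate queries over data streams. SIGMOD 2002.
10. P. Flajolet, G. N. Martin. Probabilistic counting algorithms for data base applications. JCSS, 1985.
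11. S. Ganguly, M. Garofalakis, A. Kumar, R. Rastogi. Join-distinct aggregate estimation over update streams. PODS 2005.
12. M. Giles. Multilevel Monte Carlo path simulation. Operations Research, 2008.
13. P. Indyk. Stable distributions, pseudorandom generators, embeddings, and data stream computation. JACM, 2006.
14. P. Indyk, A. McGregor. Declaring independence via the sketching of sketches. SODA 2008.
15. T. S. Jayram, R. Kumar, D. Sivakumar. The one-way communication complexity of Hamming distance. Theory of Computing, 2008.
16. D. Kane, J. Nelson, D. Woodruff. On the exact space complexity of sketching and streaming small norms. SODA 2010.
17. I. Kremer, N. Nisan, D. Ron. On randomized one-round communication complexity. Computational Complexity, 1999.
18. Y. Li, D. Woodruff, T. Yasuda. Exponentially improved dimensionality reduction for $\ell_1$: subspace embeddings and independence testing. COLT 2021.
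19. J. Massey. Shift-register synthesis and BCH decoding. IEEE Trans. Inf. Theory, 1969.
20. N. Nisan. Pseudorandom generators for space-bounded computation. Combinatorica, 1992.
21. R. Pagh. Compressed matrix multiplication. ACM TOCT, 2013.
22. R. Pagh, M. Stöckel. The input/output complexity of sparse matrix multiplication. ESA 2014.
23. S. Pettie, D. Wang. Sketching, moment estimation, and the Lévy–Khintchine representation theorem. ITCS 2025.
24. D. Van Gucht, R. Williams, D. Woodruff, Q. Zhang. The communication complexity of distributed set-joins with applications to matrix multiplication. PODS 2015.
25. D. Wang. Harmonic decomposition in data sketches. STOC 2025.
26. D. Woodruff. Optimal space lower bounds for all frequency moments. SODA 2004.
27. D. Woodruff, Q. Zhang. Distributed statistical estimation of matrix products with applications. PODS 2018.

## A Tools

The following facts are standard. We prove the first two for completeness.

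**Lemma A.1.** *The following functions are admissible: $|u|^p$ for $0<p\le2$; $\mathbf 1[u\ne0]$; and $\varphi(|u|)$ for every nondecreasing concave $\varphi$ with $\varphi(0)=0$.*

*Proof.* Admissible functions are closed under nonnegative combinations and pointwise limits. For $0<p<2$, a change of variable gives
$$|u|^p=c_p\int_0^\infty(1-\cos\theta u)\,\theta^{-1-p}\,d\theta$$
with $c_p>0$. This integral is a pointwise limit of Riemann sums. For $p=2$, use $u^2=\lim_{t\to\infty}2t^2(1-\cos(u/t))$.

For an integer $\tau\ge1$, the Fejér kernel $\Phi_\tau(\theta)=\sum_{|j|<\tau}(\tau-|j|)e^{ij\theta}$ is nonnegative. For integer $u$,
$$\frac1{2\pi}\int_0^{2\pi}(1-\cos\theta u)\,\Phi_\tau(\theta)\,d\theta=\min\{|u|,\tau\}.$$
So these functions are admissible, and $\tau=1$ gives $\mathbf 1[u\ne0]$.

Finally, the increments $d_\tau=\varphi(\tau)-\varphi(\tau-1)$ are nonnegative and nonincreasing. For $|u|\le t$,
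$$\varphi(|u|)=\sum_{\tau<t}(d_\tau-d_{\tau+1})\min\{|u|,\tau\}+d_t\min\{|u|,t\}.$$
Let $t\to\infty$. ∎

**Lemma A.2.** *If $\sigma$ is a Poisson vector of rate $\lambda$ and $u$ is real, then*
$$\mathbb E\,h(\langle\sigma,u\rangle)=1-e^{-\lambda\psi(u)}\le\lambda\psi(u).$$
*The sum and the difference of two independent Poisson vectors of rate $\lambda$ each have rate $2\lambda$.*

*Proof.* Each coordinate satisfies
$$\mathbb E\,e^{it\sigma_v}=\exp\big(\tfrac\lambda2(e^{it}-1)+\tfrac\lambda2(e^{-it}-1)\big)=e^{-\lambda h(t)}.$$
Both claims follow by multiplying characteristic functions. ∎

**Lemma A.3 (Sparse recovery, see [19]).** *Let $q>d$ be prime. A vector $u\in\mathbb F_q^d$ with at most $K$ nonzero entries is determined by the $2K$ sums $\sum_{i=1}^d i^tu_i$, for $0\le t<2K$. It can be recovered from them using $O(K\log q)$ bits of memory.*

**Lemma A.4 (Nisan [20]).** *For $R\le2^S$, there is a generator that expands a seed of $O(S\log R)$ bits to $R$ bits, with the following properties. Each output bit is computable from the seed in space $O(S\log R)$. Replacing uniform bits by its output changes the acceptance probability of any read-once branching program of width $2^S$ by at most $2^{-\Omega(S)}$.*

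**Lemma A.5 (Indexing [17]).** *Suppose Alice holds $N$ bits, Bob holds an index, and they share randomness. If one message from Alice lets Bob output the indexed bit with probability at least $0.65$ on every input, then the message has $\Omega(N)$ bits.*

## B Additional Proofs

### Proof of Lemma 4.1

Write $\psi=\psi(u)$, so that $0\le\psi\le2N$. Consider one repetition of Algorithm 1. Let $Y_0$ be the inner product of $u$ with the vector of rate $1$. Let $Y_j,Y_j'$ be its inner products with the two vectors of rate $2^{-j}$. All these variables are independent.

By (3), the sum $\sum_{\mathcal R}c\,h(\langle\sigma,u\rangle)$ is the average of $r$ independent copies of
$$X=h(Y_0)+\sum_{j=1}^L2^{j-1}h(Y_j)h(Y'_j).$$

*Expectation.* By Lemma A.2 and the telescoping identity (2),
$$\mathbb EX=(1-e^{-\psi})+\sum_{j=1}^L2^{j-1}\big(1-e^{-\psi/2^j}\big)^2=2^L\big(1-e^{-\psi/2^L}\big).$$
For $t\ge0$ we have $t-t^2/2\le1-e^{-t}\le t$. Hence
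$$0\le\psi-\mathbb EX\le\psi^2/2^{L+1}\le N2^{-L}\psi.\tag{6}$$

*Variance.* Since $0\le h\le2$, for $j\ge1$ we have
$$\mathbb E\,h(Y_j)^2\le2\,\mathbb E\,h(Y_j)\le2^{1-j}\psi.$$
The $j$-th term of $X$ therefore has second moment at most $4^{j-1}(2^{1-j}\psi)^2=\psi^2$.

For the first term, we use the identity $h(y)^2=2h(y)-\frac12h(2y)$. Let $s=\sum_vh(u_v)^2$, so that $s\le\psi^2$. The identity gives $\psi(2u)=4\psi-2s$, which lies in $[0,4\psi]$. Applying Lemma A.2 to $u$ and to $2u$,
$$
\begin{aligned}
\mathbb E\,h(Y_0)^2&=2(1-e^{-\psi})-\tfrac12\big(1-e^{-\psi(2u)}\big)\\
&\le2\psi-\tfrac12\psi(2u)+\tfrac14\psi(2u)^2\\
&=s+\tfrac14\psi(2u)^2\ \le\ 5\psi^2.
\end{aligned}
$$
The terms of $X$ are independent, so $\operatorname{Var}X\le(L+5)\psi^2$. The average of $r$ copies thus has expected absolute deviation from $\mathbb EX$ at most $\sqrt{(L+5)/r}\,\psi$. Together with (6), this proves item 1.

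*Absolute weights.* By Lemma A.2, a row of rate $\lambda$ and weight $c$ contributes at most $|c|\lambda\psi$ in expectation. In one repetition, the first row contributes at most $\psi/r$. The four rows of level $j$ contribute at most
$$\big(2\cdot2^{j-1}\cdot2^{-j}+2\cdot2^{j-2}\cdot2^{1-j}\big)\psi/r=2\psi/r.$$
Summing over the $L$ levels and $r$ repetitions proves item 2. ∎

### Proof of Theorem 4.2

First let $g(u)=h(\theta u)$. Replacing $T$ by the real tensor $\theta T$, we may take $g=h$.

For $0\le i\le k$, a prefix $x\in V_1\times\dots\times V_i$, and vectors $\sigma_{>i}=(\sigma_{i+1},\dots,\sigma_k)$, define
$$T[x;\sigma_{>i}]=\sum_{x_{i+1},\dots,x_k}T(x,x_{i+1},\dots,x_k)\prod_{j>i}\sigma_j(x_j).$$
In the next two sums, $x$ ranges over all prefixes of length $i$, and $(c_j,\sigma_j)$ ranges over $\mathcal R_j$ for each $j>i$:
$$Z_i=\sum_{x}\sum_{\sigma_{>i}}\Big(\prod_{j>i}c_j\Big)h\big(T[x;\sigma_{>i}]\big),\qquad A_i=\sum_{x}\sum_{\sigma_{>i}}\Big(\prod_{j>i}|c_j|\Big)h\big(T[x;\sigma_{>i}]\big).$$
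Then $Z_0=\widehat F_g(T)$ and $Z_k=A_k=F_g(T)$.

Fix $i\in[k]$ and condition on $\mathcal R_{i+1},\dots,\mathcal R_k$. For a prefix $x$ of length $i-1$ and a choice of $\sigma_{>i}$, define $u=u^{x,\sigma_{>i}}\in\mathbb R^{V_i}$ by $u_v=T[(x,v);\sigma_{>i}]$. This vector does not depend on $\mathcal R_i$, and $\langle\sigma_i,u\rangle=T[x;\sigma_i,\sigma_{>i}]$. Consequently,
$$
\begin{aligned}
Z_{i-1}-Z_i&=\sum_{x,\sigma_{>i}}\Big(\prod_{j>i}c_j\Big)\Big(\sum_{(c,\sigma)\in\mathcal R_i}c\,h(\langle\sigma,u\rangle)-\psi(u)\Big),\\
A_{i-1}&=\sum_{x,\sigma_{>i}}\Big(\prod_{j>i}|c_j|\Big)\sum_{(c,\sigma)\in\mathcal R_i}|c|\,h(\langle\sigma,u\rangle),\\
A_i&=\sum_{x,\sigma_{>i}}\Big(\prod_{j>i}|c_j|\Big)\psi(u).
\end{aligned}
$$
Apply Lemma 4.1 to each $u$, use the triangle inequality, and remove the conditioning. This gives
$$\mathbb E|Z_{i-1}-Z_i|\le\eta\,\mathbb EA_i,\qquad\mathbb EA_{i-1}\le M\,\mathbb EA_i.$$
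The second inequality implies $\mathbb EA_i\le M^{k-i}F_g(T)$. Summing the first over $i$ gives
$$\mathbb E|Z_0-Z_k|\le k\eta M^{k-1}F_g(T).$$

Both $\widehat F_g(T)$ and $F_g(T)$ are linear in $g$. By the triangle inequality, the bound extends to finite nonnegative combinations of the functions $h(\theta\,\cdot)$. For each outcome of the lists, both quantities involve only finitely many values of $g$. Fatou's lemma therefore extends the bound to pointwise limits, that is, to all admissible $g$.

For the last claim, take the least $L\ge1$ with $N2^{-L}\le\varepsilon/(2k(2L+1)^{k-1})$, and let
$$r=\big\lceil4k^2M^{2k-2}(L+5)/\varepsilon^2\big\rceil.$$
Then $k\eta M^{k-1}\le\varepsilon$. For fixed $k$, we have $L=O(\log(N/\varepsilon))$ and $r(4L+1)=O(\varepsilon^{-2}L^{2k})$. ∎

### Proof of Theorem 5.1

If $k=0$, every $\rho_j$ has at most $K_jD_j\le\mathcal B$ nonzero entries. It is recovered exactly as described under *Counters* below, and it determines $T$. So assume $k\ge1$. Then $\varepsilon^{-2}<D_1\le n^{f_1}$, so $L=O(\log n)$ and $r$ is polynomial in $n$.

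*Accuracy.* Suppose first that the Poisson vectors are drawn exactly. We have $F_g(T)=\sum_zF_g(T_z)$. Theorem 4.2 and the triangle inequality give
$$\mathbb E\Big|\sum_z\widehat F_g(T_z)-F_g(T)\Big|\le\frac{\varepsilon}{20}F_g(T).$$
This step needs no independence between different values of $z$. By Markov's inequality, the error is at most $\frac\varepsilon2F_g(T)$ with probability at least $0.9$.

*Finite precision.* The lists use polynomially many Poisson variables, each of mean at most $1/2$. For any constant $c'$, each can be approximated within total variation distance $n^{-c'}$ by a variable of value $O(\log n)$ computed from $O(\log n)$ uniform bits. To do so, truncate its tail and round its distribution function. For large enough $c'$, these replacements change the success probability by at most $0.01$.

*Counters.* After this replacement, all final values of $C_i$ and $\rho_j$ are polynomially bounded in absolute value. Choose a prime $q=n^{O(1)}$ that exceeds twice this bound, and also exceeds the dimension of every vector $C_i(\cdot,\sigma)$ and $\rho_j$.

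At the end of the stream, $C_i(\cdot,\sigma)$ has at most $K_i$ nonzero entries, and a stored $\rho_j$ has at most $K_jD_j$. We maintain only the sums of Lemma A.3, modulo $q$. They are linear in the updates, so intermediate values do not matter. They determine the final integer vectors exactly.

A sketched atom uses $O(K_i\varepsilon^{-2}\log^{2k+1}n)$ bits, and a stored atom uses $O(K_jD_j\log n)$ bits. The total is $S=O(\mathcal B\log^{2m+1}n)$.

*Random bits.* We follow the argument of Indyk [13]. Group the random bits into blocks indexed by $(i,x)$, with $i\le k$ and $x\in V_i$. Block $(i,x)$ determines coordinate $x$ of every vector of $\mathcal R_i$, and it has $O(S)$ bits.

Fix the final database and $g$. By linearity, the final sketch is a sum of a deterministic part and one contribution per block. Each contribution depends only on its block and the database. The weights in (4) are deterministic, so the output depends only on the final sketch.

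The event that the error is at most $\frac\varepsilon2F_g(T)$ is therefore decided by a read-once branching program of width $2^{O(S)}$ and length $n^{O(1)}$. The program reads the blocks in order and accumulates the sketch. By Lemma A.4, a seed of $O(S\log n)$ bits suffices, at a further loss of at most $0.01$ in probability. The success probability is at least $0.88$, and the space is $O(\mathcal B\log^{2m+2}n)$.

*Final computation for $F_p$.* Recover the sparse vectors and evaluate (4) and (5) by nested loops. All indices and all integers $y_z$ have $O(\log n)$ bits. If $T=0$, every $y_z$ vanishes and the output is exactly $0$. Otherwise $F_p(T)\ge1$, so an additive rounding error of $\varepsilon/2$ is acceptable. The absolute weights of all the terms sum to $n^{O(1)}$. Hence $O(\log(n/\varepsilon))$ bits of precision suffice, and the total space is $\widetilde O(\mathcal B)$. ∎

### Proof of Theorem 6.1

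Let $g$ be the function defining $F_p$. Let $j$ attain the maximum in $\mathcal B$, and write $K=K_j$ and $D=D_j$. Choose distinct keys $\kappa_1,\dots,\kappa_K$ and distinct outputs $x_1,\dots,x_D$ for atom $j$. Every tuple that we place in $R_j$ has its local variables set to $1$, so we denote it by its key and output.

We reduce from indexing. Alice runs the algorithm on updates to $R_j$ and sends its memory to Bob, who continues the stream.

*Probing a key.* To *probe* $\kappa$, Bob inserts one tuple into each other relation. In that tuple, the variables shared with atom $j$ take their values from $\kappa$, and all other variables equal $1$. Since the query is self-join-free, these insertions do not interfere with one another or with $R_j$.

An assignment can now have a nonzero product only if it gives atom $j$ the key $\kappa$ and sets all variables outside atom $j$ to $1$. Therefore
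$$F_p(T)=\sum_xg(\rho_j(\kappa,x)).\tag{7}$$
All the databases below obey the profile.

*Parameters.* Let $\beta=1$ if $p\ne1$, and $\beta=-1$ if $p=1$. Define
$$\Delta=\frac{g(1+\beta)-2}{4},\qquad C=\Big\lceil\frac{3200}{\Delta^2}\Big\rceil,\qquad b_0=\min\Big\{\frac DC,\frac{\Delta^2}{128\,\varepsilon^2}\Big\}.$$
The choice of $\beta$ ensures $\Delta\ne0$. For fixed $p$, we have $b_0=\Theta(\min\{D,\varepsilon^{-2}\})$.

*The case $b_0<1$.* Here $\mathcal B=O(K)$. Alice holds $K$ bits and inserts $(\kappa_t,x_1)$ exactly when her $t$-th bit is $1$. Bob probes $\kappa_t$ for his index $t$. By (7), $F_p$ equals that bit, and a correct estimate reveals it. Lemma A.5 gives the bound $\Omega(K)$.

*The case $b_0\ge1$.* Let $b$ be the largest odd integer at most $b_0$, so that $b\ge b_0/3$. Let $d=Cb$, so that $d\le D$. Alice holds $a^1,\dots,a^K\in\{\pm1\}^b$. Bob holds $(t,i)$ and wants $a:=a^t_i$. They share independent uniform vectors $\omega^1,\dots,\omega^d\in\{\pm1\}^b$.

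For all $t'\in[K]$ and $\ell\in[d]$, Alice inserts $(\kappa_{t'},x_\ell)$ if $\langle a^{t'},\omega^\ell\rangle>0$. For all $\ell\in[d]$, Bob adds $\beta$ to the multiplicity of $(\kappa_t,x_\ell)$ if $\omega_i^\ell=1$. He then probes $\kappa_t$.

By (7), $F_p=\sum_{\ell=1}^dW_\ell$, where the variables $W_\ell=g(\rho_j(\kappa_t,x_\ell))$ are independent and lie in $[0,4]$.

The signs $\operatorname{sign}\langle a^t,\omega^\ell\rangle$ and $\omega_i^\ell$ are each uniform. Their product has expectation $a\gamma$, where $\gamma$ is the probability that the other $b-1$ terms of the inner product cancel:
$$\gamma=2^{-(b-1)}\binom{b-1}{(b-1)/2}\ge\frac1{\sqrt{2b}}.$$
Thus both players update $(\kappa_t,x_\ell)$ with probability $(1+a\gamma)/4$, and exactly one does with probability $(1-a\gamma)/2$. Since $g(0)=0$ and $g(\pm1)=1$,
$$\mathbb EW_\ell=\mu+a\gamma\Delta,\qquad\text{where }\mu=\tfrac12+\tfrac14g(1+\beta).$$

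Each $W_\ell$ has variance at most $4$. Chebyshev's inequality gives
$$\Pr\Big[\,|F_p-d(\mu+a\gamma\Delta)|\ge\tfrac12d\gamma|\Delta|\,\Big]\le\frac{16}{d\gamma^2\Delta^2}\le\frac{32}{C\Delta^2}\le0.01.$$
Moreover, $\varepsilon^2\le\Delta^2/(128b)\le\gamma^2\Delta^2/64$. A correct estimate $\widehat F$ therefore has error at most $4\varepsilon d\le\frac12d\gamma|\Delta|$.

With probability at least $2/3-0.01>0.65$, we then have
$$|\widehat F-d(\mu+a\gamma\Delta)|<d\gamma|\Delta|.$$
In that event, the sign of $(\widehat F-d\mu)\Delta$ is $a$. By Lemma A.5, the algorithm uses $\Omega(Kb)=\Omega(\mathcal B)$ bits. ∎
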